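\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{mytheo}{Theorem}
\renewcommand{\themytheo}{\Alph{mytheo}}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\title{Congruences modulo $23$ to $y^2=x^3-23$,\\ via reduction modulo $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

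\begin{document}
\maketitle

\section*{Introduction}

This paper gives a short proof, which can be checked entirely by hand, of the
following theorem of Studnia \cite[Theorem A]{St}.

\begin{mytheo}\label{thmA}
Let $E$ be the elliptic curve $y^2=x^3-23$ over $\Q$. Every elliptic curve
$F/\Q$ such that $F[23]\simeq E[23]$ as $\mathrm{Gal}(\Qbar/\Q)$-modules is
isogenous to $E$ over $\Q$.
\end{mytheo}

We call such a curve $F$ \emph{congruent} to $E$. Theorem \ref{thmA} is a case
of the strong form of the \emph{Frey--Mazur conjecture}, which predicts that for
a prime $p\geq 19$, the $p$-torsion of an elliptic curve over $\Q$ determines its
isogeny class. It is also tied to \emph{Serre's uniformity question}: as $23$ is
inert in the CM field of $E$, any congruent curve gives a rational point on the
non-split Cartan curve $X_{\mathrm{ns}}^+(23)$.

We know of two earlier routes to the theorem. Studnia decomposes the Tate module
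of the Jacobian of the twisted modular curve $X_E(23)$. He proves that one of its
quotients has rank zero by combining the Beilinson--Flach Euler system with an
explicit Waldspurger formula. A form of Mazur's formal immersion argument
\cite{Ma78} at the cusps then determines the conductor of $F$, and the proof
ends with the search by Cremona and Freitas \cite{CF} through all elliptic
curves of conductor at most $500000$. Alternatively, one can reduce to the CM
case using a recent theorem of Hashimoto, Lido, Lombardo, Mascot and Parent
\cite[Theorem 1.2]{HLLMP}, according to which all rational points of the genus
$13$ curve $X_{\mathrm{ns}}^+(23)$ are CM.\footnote{This theorem does not appear
in every version of their preprint.} Their method is a computer implementation
of quadratic Chabauty. We use no result from either paper.

Our argument also follows Mazur's strategy, but the cusps are replaced by $E$
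itself. The action of inertia at $2$ on $F[23]$ forces $F$ into the same $2$-adic
residue disc as $E$. A single formal immersion, in characteristic $2$, then gives
$j(F)=0$ directly. There is no conductor to bound and no table to consult.

In more detail, an automorphism of order $3$ of a plane over $\F_{23}$ splits its
$24$ lines into three sets of eight, which we call \emph{octets} (Definition
\ref{def-octet}). One of the octets of $E[23]\simeq F[23]$ is defined over
$L=\Q(\sqrt[3]{2})$. The corresponding eight points $(F,C)$ of $X_0(23)$ add up
to an $L$-point of the abelian surface $J_0(23)$. The only global input is the
following.

\begin{mytheo}\label{thmB}
The group $J_0(23)(\Q(\sqrt[3]{2}))$ is finite of odd order.
\end{mytheo}

We prove this by a descent along two isogenies of degree $11$, with no
$L$-function or Euler system. The descent succeeds because the unit
$\sqrt[3]{2}-1$ is not an eleventh power modulo $23$.

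For the local input, let $E_0$ be the supersingular curve $y^2+y=x^3$ over
$\Fbar_2$. Fix an octet $O$ of $E_0[23]$ attached to an automorphism of $E_0$ of
order $3$, and a cusp $c$ of $X_0(23)$. Let $R$ be a henselian discrete valuation
ring with residue field $\Fbar_2$. A \emph{lift} of $E_0$ is an elliptic curve
$A/R$ together with an isomorphism of its special fibre with $E_0$. Reduction
then identifies $A[23]$ with $E_0[23]$, so that we can put
\[
\Phi(A)=\sum_{C\in O}\big[(A,C)-c\big]\in J_0(23)(R).
\]

\begin{mytheo}\label{thmC}
If $A,A'$ are lifts of $E_0$ to $R$ and $\Phi(A)-\Phi(A')$ has finite odd order,
then $A\simeq A'$.
\end{mytheo}

The proof comes down to the fact that two explicit subsets of
$\mathbb{P}^1(\F_{23})$ have an odd number of points in common.

Several of these ideas are borrowed. Le Fourn and Lemos \cite{LFL} saw that
restricting to the cubes of a non-split Cartan subgroup gives access to
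$J_0(p)$. Studnia found that, for congruences to $E$, the useful factor of rank
zero is the twist of $J_0(23)$ by an $\mathfrak{S}_3$-representation. The
finiteness in Theorem \ref{thmB} is thus implicit in \cite{St} and \cite{Ma77},
and what we contribute there is the proof. That proof is an instance of Mazur's
Eisenstein descent \cite{Ma77}; see \cite{KN} for such descents over quadratic
fields. Formal immersions at non-cuspidal points were used, in characteristic
equal to the level, by Momose \cite{Mo}, Merel \cite{Me} and Parent \cite{Pa}.
Freitas, Naskr\k{e}cki and Stoll \cite{FNS} study points of $X_E(p)$ whose
$j$-invariants are confined to small $2$-adic discs. Finally, the use of the
Hecke character of $E$ to handle curves with $j=0$ is suggested in the
introduction of \cite{St}. We have not found Theorem \ref{thmC} in the
literature.

The paper \cite{St} also has results for general primes $p\equiv 2,5 \pmod 9$,
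which we do not reprove. We leave open whether analogues of Theorems \ref{thmB}
and \ref{thmC} hold for a suitable quotient of $J_0(p)$ for all such $p$.

Section \ref{sec-E} introduces octets and settles the case $j(F)=0$. Sections
\ref{sec-descent} and \ref{sec-immersion}, which are independent of each other,
prove Theorems \ref{thmB} and \ref{thmC}. Section \ref{sec-end} deduces Theorem
\ref{thmA}.

\medskip
\noindent\textbf{Notations:}
\begin{itemize}[noitemsep,label=\tiny$\bullet$]
\item $G_k$ is the absolute Galois group of a field $k$.
\item $\zeta$ is a primitive cube root of unity, $\theta=1+2\zeta=\sqrt{-3}$,
$K=\Q(\zeta)$ and $L=\Q(\sqrt[3]{2})$.
\item $\F=\Z[\zeta]/(23)$ is the field with $23^2$ elements.
\item $X=X_0(23)$ is a smooth proper curve of genus $2$ over $\Z[1/23]$, and
$J=J_0(23)$ is its Jacobian.
\item $g=\eta(z)^2\eta(23z)^2=q^2\prod_{n\geq1}(1-q^n)^2(1-q^{23n})^2
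\in\mathcal{S}_2(\Gamma_0(23))$.
\end{itemize}

\section{The curve $E$ and its $23$-torsion}\label{sec-E}

\subsection{Octets}

Let $V$ be a plane over $\F_{23}$ and let $u\in\mathrm{GL}(V)$ have order $3$.
Since $t^2+t+1$ is irreducible modulo $23$, it is the minimal polynomial of $u$.
Letting $\zeta$ act as $u$ makes $V$ a one-dimensional vector space over $\F$.
The group $\F^\times/\F_{23}^\times$, which is cyclic of order $24$, then acts
simply transitively on the $\F_{23}$-lines of $V$.

\begin{defi}\label{def-octet}
A \emph{$u$-octet} is an orbit of lines under the cubes of $\F^\times$, that is,
under the subgroup of order $8$ of $\F^\times/\F_{23}^\times$.
\end{defi}

There are three $u$-octets, and $u$ permutes them cyclically. They depend only on
the algebra $\F_{23}[u]$, hence only on the group $\langle u\rangle$.

We label the line of $\F_{23}^2$ spanned by the column vector $(a,b)^T$ by
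$a/b\in\mathbb{P}^1(\F_{23})$.

\begin{lem}\label{lem-octet}
The element $4+\theta$ has order $8$ in $\F^\times/\F_{23}^\times$. If
$V=\F_{23}^2$ and
$1+2u=\left(\begin{smallmatrix}0&-3\\1&0\end{smallmatrix}\right)$, then
$\{\infty,0,\pm4,\pm5,\pm7\}$ is a $u$-octet.
\end{lem}

\begin{proof}
For this $u$, the element $4+\theta$ acts on lines by $x\mapsto(4x-3)/(x+4)$.
Both claims can be read off the orbit
\[
\infty\mapsto4\mapsto-7\mapsto-5\mapsto0\mapsto5\mapsto7\mapsto-4\mapsto\infty.
\qedhere
\]
\end{proof}

\subsection{The Galois action}

Let $\zeta$ act on $E$ by $[\zeta](x,y)=(\zeta x,y)$. The group $G_\Q$ normalizes
$\langle[\zeta]\rangle$, so it permutes the three $[\zeta]$-octets of $E[23]$.
Its subgroup $G_K$ acts on $E[23]$ through a character $\psi:G_K\to\F^\times$.
By the classical formula for the Hecke character of $y^2=x^3+D$
\cite[Example II.10.6]{Si}, for each prime element $\varpi\equiv2\pmod 3$ of
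$\Z[\zeta]$ not dividing $46$,
\begin{equation}\label{eq-hecke}
\psi(\Fr_\varpi)=-\left(\frac{-4\cdot23}{\varpi}\right)_6^{-1}\varpi .
\end{equation}

\begin{lem}\label{lem-stable}
Some $[\zeta]$-octet of $E[23]$ is stable under $G_L$.
\end{lem}

\begin{proof}
The cubic residue symbol on $\F^\times$ is $z\mapsto z^{176}$, and
$176\equiv2\pmod6$. By \eqref{eq-hecke} and cubic reciprocity,
\[
\psi(\Fr_\varpi)^{176}
=\left(\frac{-4\cdot23}{\varpi}\right)_3^{-1}\left(\frac{\varpi}{23}\right)_3
=\left(\frac{4}{\varpi}\right)_3^{-1}.
\]
By Chebotarev's theorem, $\psi^{176}$ is trivial on $G_{KL}$. So $G_{KL}$ acts by
cubes and preserves each octet. The group $G_L/G_{KL}$ has order $2$, so it fixes
at least one of the three.
\end{proof}

\begin{lem}\label{lem-j0}
Theorem \ref{thmA} holds when $j(F)=0$.
\end{lem}

\begin{proof}
Write $F:y^2=x^3-23d$ with $d\in\Q^\times$, and let $\delta^6=d$. The
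isomorphism $(x,y)\mapsto(\delta^2x,\delta^3y)$ from $E$ to $F$ shows that $G_K$
acts on $F[23]$ through $\psi\xi^{-1}$, where
$\xi(\sigma)=\sigma(\delta)/\delta\in\mu_6\subset\F^\times$. Since
$E[23]\otimes_{\F_{23}}\F\simeq\psi\oplus\psi^{23}$, the congruence gives
$\psi\xi^{-1}\in\{\psi,\psi^{23}\}$.

If $\psi\xi^{-1}=\psi^{23}$, then $(\psi^6)^{22}=1$, so $\psi^6$ takes values in
$\F_{23}^\times$. But $4+\theta$ is a prime of norm $19$, so by \eqref{eq-hecke}
one of these values is $(4+\theta)^6$. This contradicts Lemma \ref{lem-octet}.

Hence $\xi=1$, and $d$ is a sixth power in $K$. Then $d$ is a cube in $\Q$, and
$d$ or $-3d$ is a square in $\Q$, so $d\in\{1,-27\}\cdot\Q^{\times6}$. Thus $F$
is isomorphic over $\Q$ to $E$ or to $y^2=x^3+27\cdot23$, which is $3$-isogenous
to $E$ over $\Q$.
\end{proof}

\section{The Mordell--Weil group of $J_0(23)$ over $\Q(\sqrt[3]{2})$}
\label{sec-descent}

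\subsection{Reminders: the Jacobian and the cubic field}

We need three classical facts about $J$.

\begin{enumerate}[label=(J\arabic*)]
\item\label{J1} The Hecke operator $T_3$ satisfies $T_3^2=5$. (Indeed $g$ and
$T_3g=-2q+q^2+\cdots$ form a basis of $\mathcal{S}_2(\Gamma_0(23))$, and
$T_3^2g=5q^2+\cdots$.) Hence $\pi=4-T_3$ is an endomorphism of $J$ of degree
$11^2$. By the Eichler--Shimura relation,
$\#J(\F_3)=(4-\sqrt5)(4+\sqrt5)=11$.
\item\label{J2} The cuspidal subgroup of $J_\Q$ is isomorphic to $\Z/11\Z$, and
the Shimura subgroup $\Sigma$ is isomorphic to $\mu_{11}$. Both are killed by
$1+\ell-T_\ell$ for all primes $\ell\neq23$ \cite[Chapter II, \S11]{Ma77}. So
$J[\pi]$ is their direct sum.
\item\label{J3} The reduction of $J$ at $23$ is split toric, because all
supersingular $j$-invariants in characteristic $23$ (namely $0,3,19$) lie in
$\F_{23}$ \cite[Appendix]{Ma77}. The group $\Sigma$ maps isomorphically onto the
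component group of the N\'eron model at $23$
(\cite[Chapter II, \S11]{Ma77}; see also \cite{dS}).
\end{enumerate}

The ring $\OO_L=\Z[\sqrt[3]{2}]$ is principal, since its Minkowski bound is less
than $3$ and the only prime above $2$ is $(\sqrt[3]{2})$. Its unit group has rank
one and contains $\varepsilon=\sqrt[3]{2}-1$. The only root of $t^3-2$ in
$\F_{23}$ is $-7$, so $23\OO_L=\mathfrak{p}\mathfrak{p}'$ with residue degrees
$1$ and $2$, and $\varepsilon\equiv-8\pmod{\mathfrak{p}}$. The eleventh powers in
$\F_{23}^\times$ are $\pm1$. Therefore
\begin{equation}\label{eq-unit}
\varepsilon\text{ is not an eleventh power modulo }\mathfrak{p}.
\end{equation}
In particular, $\varepsilon$ generates $\OO_L^\times$ modulo eleventh powers.

\subsection{The descent}

Put $J'=J/\Sigma$. By \ref{J2}, $\pi$ factors over $\Q$ as
\[
J\xrightarrow{\ \varphi\ }J'\xrightarrow{\ \varphi'\ }J,
\qquad\ker\varphi\simeq\mu_{11},\qquad\ker\varphi'\simeq\Z/11\Z .
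\]

\begin{lem}\label{lem-local}
For $v\in\{\mathfrak{p},\mathfrak{p}'\}$, the map $\varphi:J(L_v)\to J'(L_v)$ is
surjective.
\end{lem}

\begin{proof}
We use the uniformization of abelian varieties with split toric reduction
\cite[\S1]{BL}. Over $L_v$, it writes $J=T/\Lambda$ and $J'=T'/\Lambda'$, where
$T,T'$ are split tori and $\Lambda,\Lambda'$ are lattices of $L_v$-points. The
map $T'(L_v)\to J'(L_v)$ is surjective, and $\varphi$ lifts to an isogeny
$\widetilde\varphi:T\to T'$. The torsion of $T$ injects into $J$ and specializes
to the identity component of the N\'eron model.

Thus $\ker\widetilde\varphi$ is a subgroup of $\Sigma$ with trivial image in the
component group. By \ref{J3} it is trivial. So $\widetilde\varphi$ is an
isomorphism, and $T(L_v)\to J(L_v)\to J'(L_v)$ is surjective.
\end{proof}

\begin{prop}\label{prop-index}
The index of $\pi J(L)$ in $J(L)$ is at most $11$.
\end{prop}

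\begin{proof}
The maps $\varphi,\varphi'$ extend to isogenies of abelian schemes over
$\Z[1/23]$. Their kernels are still $\mu_{11}$ and $\Z/11\Z$, because a finite
flat group scheme of order $11$ over $\Z[1/23]$ is determined by its generic
fibre \cite[Th\'eor\`eme 3.3.3]{Ra}. Flat cohomology over the spectrum $S$ of the
principal ring $\OO_L[1/23]$ gives injections
\begin{align*}
J'(L)/\varphi J(L)&\hookrightarrow H^1(S,\mu_{11})
=\OO_L[1/23]^\times\otimes\Z/11\Z,\\
J(L)/\varphi'J'(L)&\hookrightarrow H^1(S,\Z/11\Z).
\end{align*}

Consider a class in the image of the first map. By Lemma \ref{lem-local}, it is
an eleventh power locally at $\mathfrak{p}$ and $\mathfrak{p}'$. Its valuations
at these two principal primes are therefore divisible by $11$, so it is
represented by a unit, hence by some $\varepsilon^n$. Then \eqref{eq-unit} forces
$11\mid n$. We conclude that $J'(L)=\varphi J(L)$.

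An element of $H^1(S,\Z/11\Z)$ is a homomorphism $G_L\to\Z/11\Z$ unramified
outside $23$, and necessarily tame above $23$. By class field theory, it factors
through the ray class group $(\OO_L/23)^\times/\OO_L^\times$. The group
$(\OO_L/23)^\times$ has order $22\cdot528=96\cdot11^2$, and by \eqref{eq-unit}
the order of $\varepsilon$ in it is divisible by $11$. So $H^1(S,\Z/11\Z)$ has at
most $11$ elements. As $\pi J(L)=\varphi'J'(L)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The group $J(L)$ is finitely generated. Let $r$ be the dimension of
$J(L)\otimes\Q$ over $\Q(T_3)\simeq\Q(\sqrt5)$. Since $\pi$ has norm $11$ and
kills the cuspidal subgroup,
\[
[J(L):\pi J(L)]=\#J(L)[\pi]\cdot\big|\det(\pi\mid J(L)\otimes\Q)\big|
\geq11\cdot11^r .
\]
Proposition \ref{prop-index} gives $r=0$, so $J(L)$ is finite. The prime $3$ is
totally ramified in $L$, so the $2$-primary part of $J(L)$ injects into
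$J(\F_3)$. By \ref{J1}, it is trivial.
\end{proof}

\section{A formal immersion in characteristic $2$}\label{sec-immersion}

\subsection{The supersingular curve}\label{subsec-E0}

Recall that $\End(E_0)$ is the Hurwitz order, generated by the usual quaternions
$\qi,\qj,\qk$ and by $u=\frac12(-1+\qi+\qj+\qk)$, which has order $3$. The group
$\Aut(E_0)$ has order $24$, while any other elliptic curve over $\Fbar_2$ has
automorphism group $\{\pm1\}$.

By an \emph{octet of $E_0$} we mean a $v$-octet of $E_0[23]$ for some
$v\in\Aut(E_0)$ of order $3$. The groups $\langle v\rangle$ are conjugate by
Sylow's theorem, and each permutes its three octets transitively. Hence
\begin{equation}\label{eq-transitive}
\Aut(E_0)\text{ acts transitively on the octets of }E_0 .
\end{equation}

The following matrices over $\F_{23}$ satisfy $\qi^2=\qj^2=\qk^2=-1$ and
$\qi\qj=\qk$:
\[
\qi=\begin{pmatrix}2&2\\9&-2\end{pmatrix},\qquad
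\qj=\begin{pmatrix}9&-11\\-3&-9\end{pmatrix},\qquad
\qk=\begin{pmatrix}-11&6\\-5&11\end{pmatrix}.
\]
The algebra $\End(E_0)/23\simeq M_2(\F_{23})$ has only one two-dimensional
module up to isomorphism. So we can fix a basis of $E_0[23]$ in which
$\qi,\qj,\qk$ act by these matrices. Their sum is
$1+2u=\left(\begin{smallmatrix}0&-3\\1&0\end{smallmatrix}\right)$. By Lemma
\ref{lem-octet} and \eqref{eq-transitive}, we may assume from now on that
\[
O=\{\infty,0,\pm4,\pm5,\pm7\}.
\]

\subsection{A sum of eight values of $g$}

By the $q$-expansion principle \cite[\S1.6]{Ka}, $g$ is a modular form over
$\Z[1/23]$ in the sense of Katz. It thus assigns a value $g(A,C,\omega)$ to an
elliptic curve $A$ over a $\Z[1/23]$-algebra, a subgroup $C$ of order $23$, and a
nowhere vanishing differential $\omega$. One has
$g(A,C,t\omega)=t^{-2}g(A,C,\omega)$.

If $\alpha:A\to A'$ is an isogeny of degree $23$ and $\omega'$ is a nowhere
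vanishing differential on $A'$, then
\begin{align}
g(A',\alpha(A[23]),\omega')&=-23\,g(A,\ker\alpha,\alpha^*\omega'),
\label{eq-fricke}\\
23^{12}\,g(A,\ker\alpha,\alpha^*\omega')^{12}
&=\Delta(A,\alpha^*\omega')\,\Delta(A',\omega').\label{eq-delta}
\end{align}
Indeed, these are identities between modular forms over $\Z[1/23]$, so they can
be checked over the complex numbers. There they read $g(-1/(23z))=-23z^2g(z)$ and
$g(z)^{12}=\Delta(z)\Delta(23z)$.

Fix a non-zero invariant differential $\omega_0$ on $E_0$. For a line $x$ of
$E_0[23]$, put $\gamma(x)=g(E_0,x,\omega_0)\in\Fbar_2$. By \eqref{eq-delta},
$\gamma(x)$ is never zero.

\begin{prop}\label{prop-sum}
One has $\sum_{x\in O}\gamma(x)\neq0$.
\end{prop}

\begin{proof}
Define a ring homomorphism $\chi:\End(E_0)\to\Fbar_2$ by
$\beta^*\omega_0=\chi(\beta)\omega_0$. As the characteristic is $2$, we have
$\chi(\qi)=\chi(\qj)=\chi(\qk)=1$. The element $\lambda=\chi(u)$ satisfies
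$\lambda^2+\lambda+1=0$. For $v\in\Aut(E_0)$, we have
$\gamma(vx)=g(E_0,x,v^*\omega_0)=\chi(v)^{-2}\gamma(x)$. So $\gamma$ is invariant
under $\qi,\qj,\qk$, and $\gamma(ux)=\lambda\gamma(x)$.

The endomorphism $\alpha=2+3\qi+3\qj-\qk$ has degree $4+9+9+1=23$, and
$\chi(\alpha)=1$. It acts on $E_0[23]$ by
$\left(\begin{smallmatrix}0&13\\0&4\end{smallmatrix}\right)$, whose kernel is the
line $\infty$ and whose image is the line $13/4=9$. Hence \eqref{eq-fricke} gives
$\gamma(9)=\gamma(\infty)$. Applying $1,\qi,\qj,\qk$ to these two lines, we find
that $\gamma$ is constant on the set of eight lines
\[
B=\{\infty,-10,-3,-7\}\cup\{9,2,7,-2\}.
\]

On $u^mB$, the function $\gamma$ takes the value $\lambda^m\gamma(\infty)\neq0$.
So $B,uB,u^2B$ are disjoint, and they partition the $24$ lines. With
$n_m=\#(O\cap u^mB)$, we get
\[
\sum_{x\in O}\gamma(x)=\gamma(\infty)\,(n_0+n_1\lambda+n_2\lambda^2).
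\]
This vanishes only if $n_0,n_1,n_2$ have the same parity. Their sum is $8$, so
they would all be even. But $O\cap B=\{\infty,7,-7\}$, so $n_0=3$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

Let $Y$ be the fine moduli scheme over $\Z[1/23]$ of elliptic curves with a basis
of their $23$-torsion. It is a smooth curve, and $E_0$ with its chosen basis is a
point $y_0\in Y(\Fbar_2)$. Each $x\in\mathbb{P}^1(\F_{23})$ defines a subgroup
$C_x$ of the universal curve $\mathcal{A}$, hence a morphism $p_x:Y\to X$. Let
$a:X\to J$ be the map $P\mapsto[P-c]$, and put
\[
\Phi=\sum_{x\in O}a\circ p_x:\ Y\longrightarrow J.
\]
A lift $A$ of $E_0$ to $R$ defines a point $y_A\in Y(R)$ reducing to $y_0$, and
$\Phi(y_A)$ is the class $\Phi(A)$ of the introduction.

\begin{prop}\label{prop-unram}
The morphism $\Phi$ is unramified at $y_0$.
\end{prop}

\begin{proof}
The differential $g\,dq/q$ has an integral $q$-expansion, so it is regular on $X$
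over $\Z[1/23]$. It is therefore equal to $a^*\nu$ for an invariant differential
$\nu$ on $J$. By invariance, $\Phi^*\nu=\sum_{x\in O}p_x^*(g\,dq/q)$.

Let $\underline{\omega}$ be the sheaf on $Y$ of invariant differentials of
$\mathcal{A}$. The Kodaira--Spencer map
$\underline{\omega}^{\otimes2}\to\Omega^1_Y$ is an isomorphism, and for the Tate
curve it sends the square of the canonical differential to $dq/q$
\cite[\S1.5, \S A1.3]{Ka}. So it identifies $p_x^*(g\,dq/q)$ with
$g(\mathcal{A},C_x,\omega)\,\omega^{\otimes2}$, for any local generator $\omega$
of $\underline{\omega}$.

The value of $\Phi^*\nu$ at $y_0$ is thus
$\sum_{x\in O}\gamma(x)\,\omega_0^{\otimes2}$, which is non-zero by Proposition
\ref{prop-sum}. Hence $\Phi^*\nu$ generates the line bundle $\Omega^1_Y$ near
$y_0$, and $\Omega^1_{Y/J}$ vanishes there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The section $\Phi(y_A)-\Phi(y_{A'})$ reduces to zero. It lies in $J[n](R)$ for
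some odd $n$, and $J[n]$ is \'etale over $R$, so this section is zero.

Let $U$ be an open neighbourhood of $y_0$ on which $\Phi$ is unramified. The
diagonal is then open in $U\times_JU$. The morphism
$(y_A,y_{A'}):\Spec R\to U\times_JU$ sends the closed point into the diagonal, so
it factors through it. Hence $y_A=y_{A'}$, and $A\simeq A'$.
\end{proof}

\section{Applying the results to a congruent curve}\label{sec-end}

\subsection{Reduction at $2$}

Fix an embedding $\Qbar\subset\Qbar_2$. Let
$M=\Q_2^{\mathrm{nr}}(\sqrt[3]{2})$, a cyclic cubic extension of the maximal
unramified extension $\Q_2^{\mathrm{nr}}$ of $\Q_2$. Its valuation ring $R$ is a
henselian discrete valuation ring with residue field $\Fbar_2$. By Lemma
\ref{lem-stable}, we can fix a $G_L$-stable $[\zeta]$-octet $O_E$ of $E[23]$.

\begin{lem}\label{lem-reduction}
Let $F/\Q$ be an elliptic curve and $\iota:E[23]\to F[23]$ be an isomorphism of
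$G_\Q$-modules. Then $F_M$ extends to an elliptic curve over $R$, and there is an
isomorphism of its special fibre with $E_0$ that carries $\iota(O_E)$ to $O$.
\end{lem}

\begin{proof}
The substitution $x=\sqrt[3]{4}\,x_1$, $y=2y_1+1$ turns $E$ into
$y_1^2+y_1=x_1^3-6$. This curve has good reduction at $2$, so its $23$-torsion
points have coordinates in $\Q_2^{\mathrm{nr}}$. It follows that
$\Q_2^{\mathrm{nr}}(E[23])=M$, and that the generator $\tau$ of
$\mathrm{Gal}(M/\Q_2^{\mathrm{nr}})$ with
$\tau(\sqrt[3]{4})=\zeta\sqrt[3]{4}$ acts on $E[23]$ as $[\zeta]$. Transporting
by $\iota$, we see that $\Q_2^{\mathrm{nr}}(F[23])=M$, that $\tau$ has order $3$
on $F[23]$, and that $\iota(O_E)$ is a $\tau$-octet.

If $F$ had potentially multiplicative reduction at $2$, it would be a quadratic
twist of a Tate curve, and $\tau^2$ would act unipotently on $F[23]$. This is
impossible for an element of order $3$, so $F$ has potentially good reduction.
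By Serre--Tate \cite[\S2, Corollary 3 and proof of Theorem 2]{ST}, $F$ then has
good reduction over $\Q_2^{\mathrm{nr}}(F[23])=M$, and $\tau$ acts on $F[23]$
through an automorphism $v$ of the special fibre.

Automorphisms act faithfully on $23$-torsion, so $v$ has order $3$. The special
fibre is therefore isomorphic to $E_0$ (Section \ref{subsec-E0}), and any
isomorphism carries $\iota(O_E)$ to an octet of $E_0$. By \eqref{eq-transitive},
we can arrange for this octet to be $O$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

Let $\iota:E[23]\to F[23]$ be an isomorphism of $G_\Q$-modules. Apply Lemma
\ref{lem-reduction} to $(E,\mathrm{id})$ and to $(F,\iota)$. We obtain lifts
$A,A'$ of $E_0$ to $R$, with generic fibres $E_M,F_M$, such that in $J(R)=J(M)$
\[
\Phi(A)-\Phi(A')=\sum_{C\in O_E}\big[(E,C)-(F,\iota(C))\big].
\]
The divisor on the right is invariant under $G_L$, because $O_E$ is $G_L$-stable
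and $\iota$ is Galois-equivariant. Its class thus lies in $J(L)$, and has finite
odd order by Theorem \ref{thmB}. Theorem \ref{thmC} gives $A\simeq A'$, so
$j(F)=j(E)=0$. By Lemma \ref{lem-j0}, $F$ is isogenous to $E$ over $\Q$. \qed

\end{document}
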